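\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{cornerthm}{Corner Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
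\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Unbounded orbits in generic outer billiards: a short proof]{A short proof that $C^1$-generic strictly convex outer billiards have unbounded orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sorrentino recently proved that the outer billiard about a $C^1$-generic centrally symmetric, strictly convex body with $C^1$ boundary has no invariant graph and has orbits that tend to infinity. We give a short, self-contained proof of this theorem. The main observation is that a strictly convex table has no invariant graph if the normals at its corners are dense in the circle. Such tables approximate every table, and having an invariant graph in a given compact range is a closed condition, so Baire's theorem applies. An escaping orbit is then found by iterating a curve and keeping its outermost part. The proof does not need central symmetry, and it also yields explicit strictly convex tables with escaping orbits.
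\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K\subset\R^2$ be a compact strictly convex body, called the \emph{table}. Two supporting lines of $K$ pass through each exterior point $x$, and an orientation of the plane selects one of them. The \emph{outer billiard map} $T$ reflects $x$ in the point where that line touches $K$. It is a homeomorphism of $\R^2\setminus K$ and preserves area. The system goes back to B.~H.~Neumann \cite{Neu59} and became widely known through J.~Moser \cite{Mos73,Mos78}; see \cite{Tab05} for an introduction. Its best-known problem concerns stability.

\medskip
\noindent{\bf Question (Moser, Neumann):} \emph{Can an outer billiard orbit be unbounded?}
\medskip

The answer is no for sufficiently smooth tables of positive curvature, by KAM theory (Moser \cite{Mos73}, R.~Douady \cite{Dou82}), and for quasi-rational polygons \cite{VS87,Kol89,GS92}. It is yes for the Penrose kite (R.~E.~Schwartz \cite{Sch07}) and for the half-disk (D.~Dolgopyat--B.~Fayad \cite{DF09}). For strictly convex tables, P.~Boyland \cite{Boy96} showed that a zero or a jump of the radius of curvature excludes invariant curves close to the table.

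Schwartz \cite[Question 6.9]{Sch22} asked for a strictly convex table, or a $C^1$ table, with unbounded orbits. A.~Sorrentino \cite{Sor26} answered this by proving that a typical centrally symmetric table with both properties has an orbit tending to infinity. The purpose of this article is to give a much simpler proof of his theorem. We first fix the terminology.

\subsection{Support functions and spaces of tables}\label{sec:spaces}
Put $\bn(\theta):=(\cos\theta,\sin\theta)$ and $\bt(\theta):=(-\sin\theta,\cos\theta)$. A convex body $K$ with the origin in its interior has \emph{support function} $h(\theta):=\max_{x\in K}x\cdot\bn(\theta)$ and supporting lines $\ell_\theta:=\{x:x\cdot\bn(\theta)=h(\theta)\}$. We use the following classical facts (see \cite[Sections 1.7, 2.2 and 4.2]{Sch14}).
\begin{itemize}
\item A positive continuous $2\pi$-periodic function $h$ is the support function of a convex body $K_h$ if and only if the distribution $\rho_h:=h+h''$ is a positive measure, the \emph{radius of curvature measure}. For a polygon, $\rho_h$ is a finite sum of atoms.
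\item $K_h$ is strictly convex if and only if $h\in C^1$, that is, if and only if $\rho_h$ has no atoms. In that case $\ell_\theta$ meets $K_h$ only at
\[
p(\theta)=p_h(\theta):=h(\theta)\bn(\theta)+h'(\theta)\bt(\theta).
\]
\item As distributions, $p'=\bt\,\rho_h$. Hence $p$ is constant on an open interval exactly when $\rho_h$ vanishes there, and its value is then a corner of $K_h$. The boundary is a regular $C^1$ curve if and only if there are no corners, that is, if and only if $\rho_h$ has full support.
\end{itemize}
Our tables are always strictly convex, but \emph{they may have corners}. The centrally symmetric tables, and those among them with $C^1$ boundary, are described respectively by
\[
\cK:=\{h\in C^1(\R/\pi\Z):\ h>0,\ \rho_h\ge0\},\qquad
\cH:=\{h\in\cK:\ \rho_h\text{ has full support}\}.
\]
Both spaces carry the $C^1$ topology.

Each exterior point can be written in exactly one way as $p(\theta)-s\,\bt(\theta)$, with \emph{contact angle} $\theta\in\R/2\pi\Z$ and \emph{tangent length} $s>0$. We set
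\[
T\bigl(p(\theta)-s\,\bt(\theta)\bigr):=p(\theta)+s\,\bt(\theta).
\]

\begin{definition}\label{def:graph}
An \emph{invariant graph} is a curve $\Gamma=\{p(\theta)-s(\theta)\bt(\theta):\theta\in\R\}$, with $s$ continuous, positive and $2\pi$-periodic, that satisfies $T(\Gamma)=\Gamma$.
\end{definition}

The opposite orientation is used in \cite{Sor26}. This makes no difference: reflection in the horizontal axis exchanges the two conventions, and it acts on $\cH$ by the isometry $h(\theta)\mapsto h(-\theta)$.

\subsection{Main Theorem}

\begin{mainthm}[Sorrentino \cite{Sor26}]
There is a dense $G_\delta$ set $\cR\subset\cH$ such that, for each $h\in\cR$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho_h$ is singular with respect to Lebesgue measure;
\item the outer billiard map $T$ about $K_h$ has no invariant graph;
\item some $x\in\R^2\setminus K_h$ satisfies $|T^nx|\to\infty$ as $n\to+\infty$.
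\end{enumerate}
In particular, the support function of any disk or ellipse centred at the origin is a $C^1$ limit of elements of $\cR$.
\end{mainthm}

The same proof works without central symmetry and provides explicit examples with corners; see Remark \ref{rem:final}.

\subsection{Strategy of the proof}
The proof in \cite{Sor26} has three parts. A rigidity theorem shows that, if $h\in\cH$ and $\rho_h$ is singular, then invariant graphs consist of periodic points. These periodic graphs are removed using an action functional and Sard's theorem. Finally, the exterior of the table is compactified, and two theorems of P.~Le~Calvez \cite{LC23} give an escaping orbit. We use none of these results. In particular, we bypass the rigidity theorem and do not reprove it.

\medskip
\noindent{\bf $\bullet$ Step 1 (Tables with many corners):} We leave $\cH$ and work in the larger space $\cK$, where the following statement becomes available.

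\begin{cornerthm}
A table whose radius of curvature measure has nowhere dense support has no invariant graph.
\end{cornerthm}

Its proof follows one chord of the graph along finitely many iterates. The obstruction is that a vector cannot be carried unchanged through a half-turn without violating the order on the graph. This is the mechanism of \cite[Section 3.1]{Sor26}, and it is a form of the ``tumbling tangents'' criterion (see \cite{MP85} and \cite[Remark 1.2.1]{Boy96}). What is new is the choice of tables, for which nothing has to be differentiated and no periodic graphs survive.

\medskip
\noindent{\bf $\bullet$ Step 2 (Baire category):} The tables of Step 1 are dense in $\cK$, and the tables with an invariant graph form a countable union of closed sets. Since $\cH$ is a dense $G_\delta$ in $\cK$, this gives (ii). The same dense family gives (i). Category arguments of this type are classical in convexity: see V.~Klee \cite{Kle59} for smoothness, T.~Zamfirescu \cite{Zam80} for singular curvature, and P.~M.~Gruber \cite{Gru90} for the absence of caustics in inner billiards.

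\medskip
\noindent{\bf $\bullet$ Step 3 (An advancing front):} We apply $T$ to a curve around the table, keep the outermost point of the image on each tangent ray, and repeat. The enclosed area never decreases. If there is no invariant graph, the resulting fronts tend to infinity and carry an orbit with them. The conclusion is a version of the theorem of G.~D.~Birkhoff and J.~Mather on regions of instability \cite{Bir32,Mat91}, which we prove directly. The idea of trimming the image of a graph back to a graph with jumps is due to Y.~Katznelson--D.~Ornstein \cite{KO97}; compare also P.~Bernard's pseudographs \cite{Ber08}.

\subsection{Organization of the article}
Section \ref{sec:prelim} sets up coordinates. Sections \ref{sec:corner}, \ref{sec:baire} and \ref{sec:escape} carry out Steps 1, 2 and 3. Appendix \ref{app:proofs} verifies the standard properties of $T$ that we use.

\section{Setting and background}\label{sec:prelim}

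\noindent{\bf Notation.} We write $\T:=\R/2\pi\Z$, and $B_R$ for the closed disk of radius $R$ about the origin. The Lebesgue measure of a set $A$ is $|A|$. A map $\sigma:\R\to\R$ has \emph{degree one} if $\sigma(\theta+2\pi)=\sigma(\theta)+2\pi$ for all $\theta$. A continuous injective map of degree one is an increasing homeomorphism.

\subsection{The outer billiard map}
Let $K=K_h$ be a table, and fix $r,M>0$ with $B_r\subset K\subset B_M$. We describe an exterior point by its two supporting lines. For $0<b-a<\pi$ let $X(a,b)=X_h(a,b)$ be the intersection point of $\ell_a$ and $\ell_b$, and consider the open set
\[
S:=\{(a,b)\in\R^2:\ 0<b-a<\pi,\ \ p(a)\ne p(b)\}.
\]
The following standard facts are proved in Appendix \ref{app:proofs}.

\begin{proposition}\label{prop:basic}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ induces a homeomorphism from $S/(2\pi,2\pi)\Z$ onto $\R^2\setminus K$. The contact angle of $X(a,b)$ is $b$.
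\item $T$ is an area-preserving homeomorphism. It lifts to a homeomorphism $\tilde T(a,b)=(b,\Phi(a,b))$ of $S$ that commutes with translation by $(2\pi,2\pi)$. Here $\Phi(a,b)$ is the unique $c\in(b,b+\pi)$ such that
\begin{equation}\label{eq:midpoint}
X(a,b)+X(b,c)=2p(b).
\end{equation}
\item \textup{(Twist.)} For fixed $b$, both $\Phi(a,b)$ and the tangent length of $X(a,b)$ are strictly decreasing in $a$.
\item For $x=X(a,b)\notin K$ put $d(x):=\pi-(b-a)$. Then
\[
\frac{2r}{|x|}\le d(x)\le\frac{\pi M}{|x|}\qquad\text{and}\qquad |T^{\pm1}x|\le|x|+2M.
\]
\end{enumerate}
\end{proposition}

\subsection{Invariant graphs and monotone curves}
The next notion describes invariant graphs in a way that passes easily to limits.

\begin{definition}
A \emph{monotone curve} is a subset of $S$ of the form
\[
C_f:=\{(u-f(u),\,u+f(u)):\ u\in\R\},
\]
where $f$ is $2\pi$-periodic and $1$-Lipschitz. It is \emph{invariant} if $\tilde T(C_f)\subset C_f$.
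\end{definition}

The Lipschitz condition says exactly that both coordinates are nondecreasing in $u$.

\begin{lemma}\label{lem:monotone}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every invariant monotone curve $C$ has the form $\{(\theta,g(\theta)):\theta\in\R\}$, where $g$ is an increasing homeomorphism of degree one. The point $Z(\theta):=X(g^{-1}(\theta),\theta)$ has contact angle $\theta$, and $T(Z(\theta))=Z(g(\theta))$.
\item A table has an invariant graph if and only if it has an invariant monotone curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the parameter $u$, the map $\tilde T|_C$ is continuous, injective and of degree one. So it maps $C$ onto itself and preserves its order. Two distinct points of $C$ cannot share their second coordinate, since by the twist property $\tilde T$ would reverse their order. They cannot share their first coordinate either, since their preimages would then share the second. Thus both coordinates increase strictly with $u$, which defines $g$. Finally, $\tilde T(g^{-1}(\theta),\theta)$ is the point of $C$ with first coordinate $\theta$, namely $(\theta,g(\theta))$.

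(b) In the situation of (a), $Z(\R)$ is an invariant graph. Conversely, an invariant graph lifts to a set $C=\{(\sigma(b),b):b\in\R\}$ with $\tilde T(C)=C$, where $\sigma$ is continuous and of degree one. The point $\tilde T^{-1}(\sigma(b),b)=(\sigma(\sigma(b)),\sigma(b))$ depends only on $\sigma(b)$. Hence $\sigma$ is injective, and therefore increasing, so $C$ is a monotone curve.
\end{proof}

\section{Corner Theorem}\label{sec:corner}

\begin{theorem}[{\bf Corner Theorem}]\label{thm:corner}
Let $K_h$ be a table such that $\supp\rho_h$ is nowhere dense. Then $T$ has no invariant graph.
\end{theorem}

The idea is as follows. An invariant graph would contain a short arc which, many times in a row, is reflected as a whole in a corner. The chord of this arc then turns by exactly $\pi$ at each step, while the supporting line turns by less than $\pi$. So the chord eventually points backwards along the graph, which is impossible.

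\begin{proof}
Suppose that there is an invariant graph, and take $g$ and $Z(\theta)=p(\theta)-s(\theta)\bt(\theta)$ from Lemma \ref{lem:monotone}. By periodicity there is $\varepsilon>0$ with $0<g(\theta)-\theta\le\pi-\varepsilon$ for all $\theta$. Fix an integer $N>\pi/\varepsilon$.

The map $p$ is locally constant on an open dense set $O\subset\R$. As $g$ is a homeomorphism, $\bigcap_{j=0}^Ng^{-j}(O)$ is open and dense too, so it contains an interval $[\alpha,\beta]$ with $\alpha<\beta$. For $0\le j\le N$ put $\alpha_j:=g^j(\alpha)$ and $\beta_j:=g^j(\beta)$. Then $p$ is constant on $[\alpha_j,\beta_j]$. Since $p(\theta+\pi)\ne p(\theta)$ for all $\theta$, we have $0<\beta_j-\alpha_j<\pi$.

Let $v:=Z(\beta)-Z(\alpha)$. From $Z(g(\theta))=2p(\theta)-Z(\theta)$ and $p(\alpha_j)=p(\beta_j)$ we get
\[
(-1)^jv=Z(\beta_j)-Z(\alpha_j)=s(\alpha_j)\bt(\alpha_j)-s(\beta_j)\bt(\beta_j).
\]
Taking the scalar product with $\bn(\alpha_j)$ gives
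\[
v\cdot\bn(\alpha_j-j\pi)=s(\beta_j)\sin(\beta_j-\alpha_j)>0\qquad(0\le j\le N).
\]
The set $\{\varphi\in\R:v\cdot\bn(\varphi)>0\}$ consists of intervals of length $\pi$ separated by gaps of length $\pi$. The numbers $\alpha_j-j\pi$ lie in this set and decrease by steps of size in $[\varepsilon,\pi)$. They cannot jump over a gap, so they all lie in one interval. Hence $N\varepsilon\le\pi$, a contradiction.
\end{proof}

\begin{remark}
It would not be enough to assume that $\rho_h$ is singular, as the examples in \cite[Appendix B]{Sor26} show. This is the reason for working outside $\cH$.
\end{remark}

\section{Generic tables have no invariant graphs}\label{sec:baire}

In this section we prove parts (i) and (ii) of the Main Theorem.

\begin{theorem}\label{thm:generic}
There is a dense $G_\delta$ set $\cR\subset\cH$ such that, for every $h\in\cR$, the measure $\rho_h$ is singular and $K_h$ has no invariant graph.
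\end{theorem}

\subsection{The closed conditions}
For an integer $m\ge1$, let $\cB_m$ be the set of $h\in\cK$ that have an invariant monotone curve all of whose points $(a,b)$ satisfy
\begin{equation}\label{eq:range}
\frac1m\le b-a\le\pi-\frac1m,\qquad |p_h(b)-p_h(a)|\ge\frac1m.
\end{equation}
A monotone curve is compact modulo $(2\pi,2\pi)$. So, by Lemma \ref{lem:monotone}, every $h\in\cK$ with an invariant graph lies in some $\cB_m$, and conversely.

\begin{lemma}\label{lem:closed}
$\cB_m$ is closed in $\cK$.
\end{lemma}

\begin{proof}
Let $h_k\in\cB_m$ have invariant curves $C_{f_k}$ satisfying \eqref{eq:range}, and let $h_k\to h$ in $\cK$. By the Arzel\`a--Ascoli theorem we may assume that $f_k\to f$ uniformly. Since $p_{h_k}\to p_h$ uniformly, \eqref{eq:range} holds on $C_f$. In particular, $C_f$ is a monotone curve for $h$.

Given $(a,b)\in C_f$, choose $(a_k,b_k)\in C_{f_k}$ tending to it, and let $(b_k,c_k)\in C_{f_k}$ be their images. Along a subsequence $c_k\to c$, and then $(b,c)\in C_f$. The point $X_h(a,b)$ depends continuously on $(h,a,b)$, because it solves the linear system $X\cdot\bn(a)=h(a)$, $X\cdot\bn(b)=h(b)$, of determinant $\sin(b-a)\neq0$. So \eqref{eq:midpoint} passes to the limit and gives $\tilde T(a,b)=(b,c)$. Hence $C_f$ is invariant.
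\end{proof}

\subsection{A dense family of tables with corners}

\begin{lemma}\label{lem:dense}
The set $\cN:=\{h\in\cK:\ |\supp\rho_h|=0\}$ is dense in $\cK$.
\end{lemma}

\begin{proof}
Given $h\in\cK$, choose centrally symmetric polygons whose support functions $q_k>0$ tend uniformly to $h$. Let $\mu_k$ be the standard Cantor probability measure, rescaled to $[0,1/k]$, and put $h_k:=q_k*\mu_k$. Then $\rho_{h_k}=\rho_{q_k}*\mu_k$ is a finite positive combination of translates of $\mu_k$ on the circle. It has no atoms and its support is a null set, so $h_k\in\cN$. Moreover, $h_k\to h$ uniformly.

If $\theta_k\to\theta$, any limit point $y$ of the bounded sequence $p_{h_k}(\theta_k)$ satisfies $y\cdot\bn\le h$, with equality at $\theta$. By strict convexity, $y=p_h(\theta)$. Therefore $p_{h_k}\to p_h$ uniformly, and $h_k'=p_{h_k}\cdot\bt\to h'$ uniformly.
\end{proof}

\subsection{The residual set}

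\begin{proof}[Proof of Theorem \ref{thm:generic}]
The space $\cK$ is an open subset of the closed cone $\{h:\rho_h\ge0\}$ in the Banach space $C^1(\R/\pi\Z)$, so it is a Baire space. The following countably many sets are open and dense in $\cK$.
\begin{itemize}
\item The sets $\cK\setminus\cB_m$. They are open by Lemma \ref{lem:closed}. They contain the dense set $\cN$ by Theorem \ref{thm:corner}, because a closed null set is nowhere dense.
\item The sets $\cS_m$ of those $h$ for which some smooth $\phi:\T\to[0,1]$ satisfies
\[
\int_\T(1-\phi)\dd\theta+\int_\T\phi\dd\rho_h<\frac1m.
\]
They are open because $\int\phi\dd\rho_h=\int(\phi+\phi'')h\dd\theta$. They contain $\cN$: take $\phi=0$ on $\supp\rho_h$ and $\phi=1$ outside a small neighbourhood of it.
\item For each open interval $I$ with rational endpoints, the set of $h$ such that $p_h$ is not constant on $I$. It is clearly open, and it contains $h+\varepsilon$ for all $h\in\cK$ and $\varepsilon>0$. The intersection of these sets is $\cH$.
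\end{itemize}
Consequently
\[
\cR:=\cH\cap\bigcap_{m\ge1}(\cS_m\setminus\cB_m)
\]
is a dense $G_\delta$ in $\cK$, and hence in $\cH$. Let $h\in\cR$. It lies in no $\cB_m$, so it has no invariant graph. If $\lambda$ is the density of the absolutely continuous part of $\rho_h$, then $\min(1,\lambda)\le(1-\phi)+\phi\lambda$ whenever $0\le\phi\le1$. Thus $\int\min(1,\lambda)\dd\theta<1/m$ for every $m$, and $\rho_h$ is singular.
\end{proof}

\section{Escaping orbits: proof of the Main Theorem}\label{sec:escape}

It remains to prove the following statement.

\begin{theorem}\label{thm:escape}
If a table $K$ has no invariant graph, then there is $x\notin K$ with $|T^nx|\to\infty$ as $n\to+\infty$.
\end{theorem}

\subsection{Fronts}

\begin{definition}
A \emph{front} is a nondecreasing, left-continuous map $\sigma:\R\to\R$ of degree one such that $(\sigma(b),b)\in S$ for all $b$. We set
\[
L_\sigma:=\{(\sigma(b),b):b\in\R\},\qquad D_\sigma:=\{(a,b)\in S:a\ge\sigma(b)\}.
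\]
\end{definition}

The set $X(L_\sigma)$ has one point on each tangent ray $\{p(b)-s\,\bt(b):s>0\}$. By Proposition \ref{prop:basic}(c), $X(D_\sigma)$ is the union of the parts of these rays between the table and $X(L_\sigma)$.

\begin{lemma}\label{lem:front}
For every front $\sigma$ there is a front $\sigma^+$ such that
\[
L_{\sigma^+}\subset\tilde T(L_\sigma)\qquad\text{and}\qquad\tilde T(D_\sigma)\subset D_{\sigma^+}.
\]
\end{lemma}

\begin{proof}
The function $G(b):=\Phi(\sigma(b),b)\in(b,b+\pi)$ is left-continuous and of degree one. As $b'\downarrow b$, the twist property gives $G(b')\le\Phi(\sigma(b),b')\to G(b)$. So $G$ is upper semicontinuous, and we may define
\[
\sigma^+(c):=\min\{b\in\R:\ G(b)\ge c\}.
\]
This map is nondecreasing and of degree one. If $c_k\uparrow c$, then $b:=\lim\sigma^+(c_k)\le\sigma^+(c)$ satisfies $G(b)\ge c$ by upper semicontinuity, so $b=\sigma^+(c)$. Thus $\sigma^+$ is left-continuous.

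To the left of $b=\sigma^+(c)$ we have $G<c$, so $G(b)=c$ by left-continuity. This means that $(\sigma^+(c),c)=\tilde T(\sigma(b),b)$. Hence $\sigma^+$ is a front and the first inclusion holds.

If $(a,b)\in D_\sigma$, then $c:=\Phi(a,b)\le G(b)$ by the twist property. So $b\ge\sigma^+(c)$, that is, $\tilde T(a,b)=(b,c)\in D_{\sigma^+}$.
\end{proof}

Since $p(\theta+\pi)\ne p(\theta)$, compactness gives $\delta\in(0,\pi)$ such that $S$ contains the strip $\{\delta\le b-a<\pi\}$. Define
\[
\sigma_0(b):=b-\delta,\qquad\sigma_{n+1}:=\sigma_n^+,\qquad E_n:=X(L_{\sigma_n}),\qquad W_n:=X(D_{\sigma_n}).
\]
Then $E_0$ is compact, and
\begin{equation}\label{eq:nested}
E_{n+1}\subset T(E_n),\qquad T(W_n)\subset W_{n+1}.
\end{equation}

\subsection{The size of the fronts}
We show first that the fronts do not stay in a bounded region, and then that a front cannot have both near and very distant points.

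\begin{lemma}\label{lem:unbounded}
If $\bigcup_nE_n$ is bounded, then $K$ has an invariant graph.
\end{lemma}

\begin{proof}
Let $D:=\bigcup_nD_{\sigma_n}$. Then $\tilde T(D)\subset D$ and $X(D)$ is bounded. By Proposition \ref{prop:basic}(d), $\sup_D(b-a)<\pi$.

Because each $\sigma_n$ is nondecreasing, if $(a',b')\in D$ then $D$ contains every $(a,b)\in S$ with $[a,b]\subset[a',b']$. In the coordinates $(u,w)$ given by $(a,b)=(u-w,u+w)$, this inclusion of intervals reads $w\le w'-|u-u'|$. Define
\[
f(u):=\sup\{w'-|u-u'|:\ (u'-w',u'+w')\in D\}.
\]
This function is $1$-Lipschitz and $2\pi$-periodic, and $\delta/2\le f<\pi/2$. So $C_f$ is a monotone curve. Moreover,
\[
S\cap\{w<f(u)\}\ \subset\ D\ \subset\ A:=S\cap\{w\le f(u)\}.
\]
Thus $A$ is the closure of $D$ in $S$, and $\tilde T(A)\subset A$.

Since $X(A)$ has finite area and $T$ preserves area, $X(A)\setminus T(X(A))$ is a null set. It is also relatively open in $X(A)$, whose interior is dense in it, so it is empty. Therefore $\tilde T(A)=A$, and $\tilde T$ preserves the frontier of $A$ in $S$, which is $C_f$. Now apply Lemma \ref{lem:monotone}(b).
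\end{proof}

The next lemma rests on the divergence of the harmonic series, which plays a similar role in \cite[Section 5.3]{Sor26}.

\begin{lemma}\label{lem:together}
For every $R>0$ there is $R'\ge M$ such that each $E_n$ that meets $B_R$ is contained in $B_{R'}$.
\end{lemma}

\begin{proof}
Choose $k$ with $\sum_{j=0}^{k-1}2r/(R+2Mj)\ge2\pi+1$. Each $E_n\subset T^n(E_0)$ is bounded, so it suffices to treat $n\ge k$.

For $x=X(\sigma_n(b),b)\in E_n$ put $b_0:=b$ and $b_{j+1}:=\sigma_{n-j}(b_j)$. The first inclusion of Lemma \ref{lem:front} gives $T^{-j}x=X(b_{j+1},b_j)$ for $0\le j<k$. Hence
\begin{equation}\label{eq:sum}
\sum_{j=0}^{k-1}d(T^{-j}x)=k\pi+b_k-b.
\end{equation}
The map $b\mapsto b_k$ is nondecreasing and of degree one, so any two values of $b_k-b$ differ by at most $2\pi$.

If some $x\in E_n$ lies in $B_R$, then the sum \eqref{eq:sum} is at least $2\pi+1$ at $x$, by Proposition \ref{prop:basic}(d). It is therefore at least $1$ at every $y\in E_n$, so $d(T^{-j}y)\ge1/k$ for some $j<k$. By Proposition \ref{prop:basic}(d) again, $|T^{-j}y|\le\pi Mk$, and so $|y|\le(\pi+2)Mk$.
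\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:escape}]
Let $R>2M$. By Lemmas \ref{lem:unbounded} and \ref{lem:together}, some $E_n$ is disjoint from $B_R$. The tangent length of a point differs from its norm by at most $M$, so for this $n$ we have $W_n\supset B_{R-2M}\setminus K$. The areas $|W_n|$ are thus unbounded. They are nondecreasing by \eqref{eq:nested}, so $|W_n|\to\infty$.

Whenever $E_n$ meets $B_R$, Lemma \ref{lem:together} gives $W_n\subset B_{R'}$. For each $R$ this can happen for only finitely many $n$. Hence
\[
\inf_{y\in E_n}|y|\to\infty\qquad\text{as }n\to\infty.
\]
By \eqref{eq:nested}, the sets $T^{-n}(E_n)$ form a decreasing sequence of nonempty subsets of the compact set $E_0$. Let $x$ belong to all their closures. Then $T^nx\in\overline{E_n}$ for every $n$, and so $|T^nx|\to\infty$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
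Theorem \ref{thm:generic} provides $\cR$ with properties (i) and (ii). By Theorem \ref{thm:escape}, (ii) implies (iii). The last assertion holds because $\cR$ is dense in $\cH$.
\end{proof}

\begin{remark}\label{rem:final}
{\bf (i)} Central symmetry entered only through the definition of $\cK$ and the matching choice of polygons in Lemma \ref{lem:dense}. Replacing $\R/\pi\Z$ by $\T$ and allowing all polygons, we obtain the Main Theorem for the space of all strictly convex tables with $C^1$ boundary.

\noindent{\bf (ii)} By Theorems \ref{thm:corner} and \ref{thm:escape}, \emph{every} table with $\supp\rho_h$ nowhere dense has an escaping orbit. An explicit strictly convex example, with corners, is
\[
h(\theta)=\int_0^1\bigl(|\cos(\theta-u)|+|\sin(\theta-u)|\bigr)\dd\mu(u),
\]
where $\mu$ is the standard Cantor measure.
\end{remark}

\appendix

\section{Proof of the basic properties of the map}\label{app:proofs}

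\begin{proof}[Proof of Proposition \ref{prop:basic}]
(a) Let $x\notin K$. The rays from $x$ that meet $K$ fill a closed cone with opening angle in $(0,\pi)$. Its sides lie on the only two supporting lines through $x$. Thus $\psi(\theta):=x\cdot\bn(\theta)-h(\theta)$ has exactly two zeros on $\T$. They are the endpoints $a<b$ of the arc where $\psi>0$, and the opening angle of the cone is $\pi-(b-a)=d(x)$.

At a zero $\theta$ of $\psi$ we have $x=p(\theta)+\psi'(\theta)\bt(\theta)$, and $\psi'(\theta)\ne0$ since $x\notin K$. Hence $\psi'(a)>0>\psi'(b)$. By strict convexity, the maps
\[
\Psi_\pm(\theta,s):=p(\theta)\pm s\,\bt(\theta),\qquad(\theta,s)\in\T\times(0,\infty),
\]
take their values outside $K$. We have just shown that they are bijections onto $\R^2\setminus K$, and that $x=X(a,b)$ has angle $a$ in the chart $\Psi_+$ and angle $b$ in the chart $\Psi_-$.

Again by strict convexity, $X(a,b)\in K$ if and only if $p(a)=p(b)$. So $X$ induces a bijection from $S/(2\pi,2\pi)\Z$ onto $\R^2\setminus K$. These three bijections are continuous maps between surfaces, hence homeomorphisms by invariance of domain.

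\smallskip
(b) The map $T=\Psi_+\circ\Psi_-^{-1}$ is a homeomorphism. If $x=X(a,b)=\Psi_-(b,s)$, then $2p(b)-x=Tx=\Psi_+(b,s)$. By (a), this point equals $X(b,c)$ for exactly one $c\in(b,b+\pi)$, namely $c=b+\pi-d(Tx)$. This formula and $a=b-\pi+d(x)$ show that $\tilde T$ is a homeomorphism of $S$ commuting with translation by $(2\pi,2\pi)$.

For the area we argue as in \cite[Appendix A]{Sor26}. The map $\Psi_\pm$ is the composition of $(\theta,s)\mapsto(\theta,w)=(\theta,h'(\theta)\pm s)$, which preserves Lebesgue measure by Fubini's theorem, with the $C^1$ map $(\theta,w)\mapsto h(\theta)\bn(\theta)+w\,\bt(\theta)$. The Jacobian of the latter has absolute value $|w-h'(\theta)|=s$. So the area element is $s\dd\theta\dd s$ in both charts, and $T$ preserves it.

\smallskip
(d) Comparing the cone in (a) with those of $B_r$ and $B_M$ gives $d(x)\ge2\arcsin(r/|x|)\ge2r/|x|$ and, if $|x|>M$, also $d(x)\le2\arcsin(M/|x|)\le\pi M/|x|$. If $|x|\le M$, the upper bound follows from $d(x)<\pi$. Finally, $T^{\pm1}x=2y-x$ for some $y\in K$.

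\smallskip
(c) Fix $b$. The positive functions $s\mapsto d(\Psi_\pm(b,s))$ are continuous and injective by (a), and they tend to $0$ as $s\to\infty$ by (d). So they are strictly decreasing. As $s$ grows, $a=b-\pi+d(\Psi_-(b,s))$ therefore decreases strictly, while $\Phi(a,b)=b+\pi-d(\Psi_+(b,s))$ increases strictly.
\end{proof}

\end{document}
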